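# Model Checking Navigation Logic for Recursive Programs with Dynamic Thread Creation and Shared Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navigation Temporal Logic (NTL) specifies the call, return and spawn structure of multithreaded recursive programs. It was introduced for threads that do not communicate. We show that NTL model checking remains decidable when the threads share a finite memory with arbitrary atomic updates, under a restriction on schedules that is weaker than context bounding. The result covers infinite runs, unboundedly many threads and fairness. It extends to monadic second-order logic on the execution graph combined with monadic second-order logic on the interleaving. The problem is Ackermann-complete if deeply nested invocations are interrupted boundedly often. If unboundedly many well-nested interruptions are allowed as well, it is equivalent to reachability in pushdown vector addition systems. In particular, programs with one recursive thread and arbitrarily many non-recursive threads can be checked over all their runs. The main tool is a lasso theorem for nets in which every line of descent of tokens must satisfy a parity condition.

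## 1 Introduction

Dynamic Pushdown Networks (DPNs) [4] model programs with recursion and dynamic thread creation. Lakenbrink, Müller-Olm, Ohrem and Gutsfeld [14] represent their executions as graphs and specify them in NTL, a fixpoint logic whose modalities lead to callers, matching returns, parents and children. They prove that model checking is EXPTIME-complete. Their threads cannot interact, and they leave communication and synchronisation as the main direction for further work.

We consider communication through a finite shared memory with atomic updates. This can model locks under any locking discipline, compare-and-swap, and unordered messages. Already reachability is then undecidable for two recursive threads [24]. The usual remedy is to bound the number of context switches [23], or, with dynamic thread creation, the number of switches per thread [1]. Under this bound, safety [1] as well as fair termination and starvation [2] are decidable, each by its own argument. To our knowledge, no decision procedure was known in this setting for a logic of execution graphs. We give one for all of NTL, and indeed for monadic second-order logic (MSO).

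A typical property is
$$\mathcal G^r(\mathit{accept}\to\bigcirc^c\mathit{fin}),\qquad \mathit{fin}:=\mu X.(\bigcirc^{\bar g}X\land\bigcirc^{\bar c}X).$$
It says that every request accepted by a server causes only finitely much work, counting all threads that descend from the worker. Such properties defeat both standard techniques. Tree automata do not suffice, because the set of schedulable graphs is not regular. Counting threads in a Petri net forgets who descends from whom, and repeating a loop of the net can join finite lines of descent into an infinite one.

**Contributions and structure of the paper.** After the preliminaries (Section 2), we define *$k$-bounded* runs, which include the context-bounded runs, and the larger class of *$k$-nested* runs (Section 3). We add modalities for the schedule to NTL (Section 4) and give examples (Section 5). We then translate programs and specifications into *task systems*, which are nets with a parity condition on lines of descent (Section 6). The technical core is Section 7. There we show that acceptance always has a finite witness, and that witnesses can be recognised by counting tokens.

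Section 8 derives the main result, Theorem 16. Model checking is Ackermann-complete over $k$-bounded runs. Over $k$-nested runs it is equivalent to reachability in pushdown vector addition systems, which was recently proved decidable [11]. We also show that mixing graph and schedule modalities freely inside fixpoints is undecidable. Section 9 concludes, and an appendix contains one routine definability proof.

**Related work.** The closest work is that of Baumann, Majumdar, Thinniyam and Zetzsche [2], which extends results on asynchronous programs [9]. Fair termination corresponds to the single formula $\mathit{fin}$. Their starvation property compares the stacks of different threads and lies outside our logic. We use three of their ideas: Parikh summaries of contexts, moving spawns to an earlier thread of the same kind, and encoding a Büchi condition by a self-renewing thread. Without its stack, Lemma 14 is essentially their reduction for finite runs. Reducing liveness of nets to reachability is an older idea [13], and the signatures in Section 7 come from the $\mu$-calculus [25]. The new steps are Theorem 12 and Lemma 13, which handle a parity condition on all branches at once.

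For a fixed number of threads, temporal logics and MSO are decidable under context or scope bounds [17, 20]. DPNs with nested locks but without shared variables are treated in [15] and, for regular tree properties and dynamic locks, in [21]. In those settings the executions form regular sets of trees. Data $\omega$-automata [3] correspond to non-recursive programs in which one thread spawns all others. Our restriction on mixing modalities, and the idea behind Theorem 19, come from the $\mu$-calculus on data words [5]. Branching properties of token flows are studied in [8] for safe nets.

## 2 Preliminaries

**Trees and automata.** Trees are finite or infinite. A nondeterministic parity tree automaton (NPTA) over binary trees has transitions $(q,a,q_1\dots q_r)$ with $0\le r\le2$ and a priority $\mathit{pr}(q)$ for each state. A sequence of priorities satisfies the *parity condition* if the least priority occurring infinitely often is even. A run is accepting if all its infinite branches satisfy this condition. A *word automaton* has a set $F_*$ of final states for finite words and a Büchi set $F_\omega$ for infinite words.

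**Proposition 1 (Büchi, Rabin; see [26]).** MSO sentences over words and over binary trees can be translated into equivalent word automata and NPTA, respectively, in primitive recursive time.

**Multisets and orders.** We identify multisets over a finite set $P$ with vectors in $\mathbb N^P$. A set is *linear* if it consists of a base vector plus all finite sums of vectors from a finite set of periods. It is *semilinear* if it is a finite union of linear sets.

**Proposition 2 ([22, 10]).** Parikh images of context-free languages and Presburger definable sets are semilinear. Representations can be computed in primitive recursive time.

**Proposition 3 ([12]).** Finite words over a well-quasi-order are well-quasi-ordered by embedding into pointwise larger subwords. Finite products of well-quasi-orders are well-quasi-orders.

**Nets.** A VASS is a finite automaton with counters over $\mathbb N$ that can be incremented and decremented but not tested for zero. A PVASS also has a stack. The reachability problem asks for a run between two given control states, with zero counters and empty stack at both ends.

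**Proposition 4.** Reachability is Ackermann-complete for VASS [19, 6, 18] and decidable for PVASS [11].

**Proposition 5 ([7]).** Consider a Petri net in which every transition consumes exactly one token, a marking $m$, and a finite multiset $X$ of transitions. Suppose that $m$ plus the total effect of $X$ is nonnegative. Suppose also that the input place of each transition in $X$ is reachable from a place marked in $m$ along a path using only transitions of $X$. Then $X$ can be fired from $m$ in some order.

**DPNs with shared memory.** A *shared-memory DPN* $\mathcal M$ has finite sets $D$ of shared states, $S$ of locations and $\Gamma$ of stack symbols, with initial elements $d_0,s_0,\gamma_0$. A *head* is an element of $S\Gamma$. There are finitely many *rules* $(d,r,d')$ with $d,d'\in D$, where $r$ is

- internal, $s\gamma\to s'\gamma'$,
- calling, $s\gamma\to s'\gamma'\gamma''$,
- returning, $s\gamma\to s'$, or
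- spawning, $s\gamma\to s'\gamma'\triangleright s_n\gamma_n$.

The rule lets one thread execute $r$ while atomically changing the shared state from $d$ to $d'$. Heads and rules are labelled with atomic propositions.

## 3 Graph Semantics with Shared Memory

**Execution graphs.** Following [14], an *execution graph* is a tree with root $v_0$ whose edges, called *moves*, have kinds *int*, *call*, *ret* and *spawn*. A node is either *final*, with no successor, or a *step*. A step has a single int-, call- or ret-successor, or it has one int- and one spawn-successor. A *thread* is a maximal path without spawn moves. Every prefix of a thread has at least as many call as ret moves. A *nesting edge* $x\curvearrowright y$ links the source of a call move to the target of the matching ret move, if there is one.

In an *$\mathcal M$-graph*, every node carries a head. Every step also carries a rule for its head whose kind matches its outgoing moves. In the notation of Section 2, we require:

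- The head of $v_0$ is $s_0\gamma_0$.
- An int- or call-successor has head $s'\gamma'$, a spawn-successor has head $s_n\gamma_n$, and a ret-successor has location $s'$.
- If $x\curvearrowright y$, the stack symbol of $y$ is the symbol $\gamma''$ in the rule of $x$.

**Runs.** A *schedule* is a finite or infinite sequence that lists every step once, after its predecessor. We write $\prec$ for its order. A *run* is an $\mathcal M$-graph with a schedule whose rules form a sequence $(d_0,r_1,d_1)(d_1,r_2,d_2)\dots$

A shared state is *recurrent* if it occurs infinitely often in this sequence, or is the last state of a finite run. A final node is *enabled* in $d$ if there is a rule $(d,r,d')$ for its head, where a returning rule counts only if the thread has an unreturned call. A run is *strongly fair* if no final node is enabled in any recurrent state. It is *weakly fair* if every final node is disabled in some recurrent state.

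**Bounded and nested runs.** For $x\curvearrowright y$, the *invocation* at $x$ consists of the nodes of the thread from $x$ up to, but excluding, $y$. Calls that never return do not give invocations. The *depth* of a node is the number of invocations containing it.

Fix $k\in\mathbb N$. A *block* is an invocation whose first node has depth $k+1$. Blocks are finite and pairwise disjoint. The *contexts* of a block are its maximal subsets that are consecutive in the schedule. A block is *long* if it has more than $k+1$ contexts. Two disjoint sets *cross* if there are $x\prec y\prec x'\prec y'$ with $x,x'$ in one and $y,y'$ in the other.

**Definition 6.** A run is *$k$-bounded* if it has no long block. It is *$k$-nested* if no two long blocks cross.

These classes contain the following runs.

1. A run in which every thread is interrupted at most $k$ times is $k$-bounded. So is a run in which every invocation is interrupted at most $k$ times, as in scope bounding [16]. In the latter case threads may be interrupted infinitely often.
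2. If no thread ever has more than $k$ unreturned calls, the run is $k$-bounded. If this holds for all threads but one, the run is $k$-nested, because blocks of one thread never cross.
3. A run is $0$-nested if an interrupted invocation resumes only after all invocations begun during the interruption have ended, as with nested interrupt handlers.
4. If $|D|=1$, every $\mathcal M$-graph has a $0$-bounded schedule. Hence nothing is lost for plain DPNs.

## 4 A Navigation Logic for Graphs and Schedules

**Syntax and semantics.** Formulae are given by
$$\varphi::=\mathit{ap}\mid\lnot\varphi\mid\varphi\lor\varphi\mid X\mid\bigcirc^f\varphi\mid\mu X.\varphi .$$
Each variable is bound once. Inside its binder, each of its occurrences lies under an even number of negations and under some next operator. The formula $\bigcirc^f\varphi$ holds at a node if its $f$-successor exists and satisfies $\varphi$, and $\mu$ denotes the least fixpoint. A run satisfies a closed formula if $v_0$ does.

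NTL [14] has six *graph* successor types:

- $g$ and $\uparrow$, the next and the previous node of the thread;
- $a$, the target of an int move or nesting edge;
- $-$, the innermost earlier call of the thread that has not yet returned;
- $p$, the step that spawned the thread, and $c$, the spawn-successor.

We add two *schedule* types, $\mathit{nx}$ and $\mathit{pv}$. They lead from a step to the next and the previous step of the schedule. The types $\uparrow,-,p,\mathit{pv}$ are the *past* types.

We use $\nu$ and the Boolean connectives as usual, and abbreviate
$$\bigcirc^{\bar f}\varphi:=\lnot\bigcirc^f\lnot\varphi,\qquad \varphi\,\mathcal U^f\psi:=\mu X.(\psi\lor(\varphi\land\bigcirc^fX)),$$
$$\mathcal F^f\varphi:=\mathit{true}\ \mathcal U^f\varphi,\qquad \mathcal F^r\varphi:=\mu X.(\varphi\lor\bigcirc^gX\lor\bigcirc^cX).$$
The duals of the last two are $\mathcal G^f$ and $\mathcal G^r$.

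**Definition 7.** A *layer* is a closed formula that uses only graph types, only schedule types, or only past types. A *separated* formula is a layer in which some atomic propositions may be replaced by separated formulae.

Every closed NTL formula is separated. The *model checking problem* takes $\mathcal M$, $k$, a separated formula $\varphi$ and a fairness assumption (none, weak or strong). It asks whether all fair $k$-bounded runs, or all fair $k$-nested runs, satisfy $\varphi$.

**Split sentences.** We work with a more general formalism. A *graph formula* is an MSO formula over the labels, moves and nesting edges. A *schedule formula* is an MSO formula over the labels and $\prec$. A *split sentence* has the form
$$\exists X_1\dots\exists X_m\,(\varphi_{\rm gr}\land\varphi_{\rm sch}),$$
where $\varphi_{\rm gr}$ is a graph formula and $\varphi_{\rm sch}$ is a schedule formula.

**Lemma 8.** From an instance of model checking one can compute finitely many split sentences such that a run satisfies one of them iff it is fair and violates $\varphi$.

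*Proof.* Introduce a set variable for each layer of $\varphi$, and treat the variables of its inner layers as atoms. Successor functions and fixpoints are MSO definable. Hence a graph or schedule formula can state that the variable of a graph or schedule layer has the correct value.

For a past layer, introduce a variable $X_\chi$ for every subformula $\chi$. Impose the defining equations for atoms, connectives and next operators, and the equations $X_Y=X_{\mu Y.\chi}=X_\chi$. Each equation is a graph formula or a schedule formula, and the true semantics solves them. Every cyclic dependency among the equations passes through a next operator, and past types lead to earlier steps. By induction along the schedule, with final nodes treated last, the solution is unique.

Add that $v_0$ is not in the variable of the outermost layer. Finally, make one sentence for each possible set of recurrent states. A schedule formula says that this set is correct, and fairness is then a graph formula. ∎

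## 5 Example properties

**Finite jobs.** By König's lemma, the formula $\mathit{fin}$ holds at a node iff the node has finitely many descendants. The property from the introduction can therefore hold in runs that never terminate and in which the number of live threads grows without bound. It can be used as a guarantee or as an assumption.

**Global time and call stacks.** The formula
$$\mathcal G^r(\mathit{stop}\to\mathcal G^{\mathit{nx}}(\mathit{write}\to\mathcal F^-\mathit{cleanup}))$$
says that once some thread has signalled a shutdown, all threads write only from within the cleanup procedure. It nests three layers.

**Happens-before.** Let $\mathit{acq}$ and $\mathit{rel}$ mark the operations on a lock. The past layer
$$\mathit{hb}:=\mu X.\bigl(\mathit{init}\lor\bigcirc^\uparrow X\lor\bigcirc^pX\lor(\mathit{acq}\land\bigcirc^{\mathit{pv}}(\lnot\mathit{rel}\ \mathcal U^{\mathit{pv}}(\mathit{rel}\land X)))\bigr)$$
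follows program order, spawns and any number of lock handovers back to an initialisation. Thus $\mathcal G^r(\mathit{use}\to\mathit{hb})$ says that an initialisation happens before every use.

## 6 From Graph Semantics to Task Systems

**Task systems.** A *task system* $\mathcal T$ has a finite set $C$ of control states with initial state $c_0$, a finite set $P$ of *types* with priorities $\Omega:P\to\mathbb N$, and an initial multiset $m_0\in\mathbb N^P$. An *action* is a triple $(c,u,c')\in C\times\mathbb N^P\times C$. The behaviour of the types is given in two ways.

- For each type $p$ there is a context-free language $L_p$ of nonempty words over a finite set of actions.
- There are finitely many *patterns*. A pattern has a type, a length $n\ge1$, pairs $(c_j,c_j')$ of control states for $1\le j\le n$, a *base* $(b_1,\dots,b_n)\in(\mathbb N^P)^n$, and finitely many *periods* in $(\mathbb N^P)^n$.

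An *instance* of a pattern is given by a finite multiset of its periods. Its word is $(c_1,u_1,c_1')\dots(c_n,u_n,c_n')$, where $(u_1,\dots,u_n)$ is the base plus these periods. The system is *flat* if all $L_p$ are empty.

A *partial execution* starts with finitely many typed tokens, its *inputs*. It is a finite or infinite sequence of *events* labelled with actions, each starting in the control state in which the previous one ended. An event with action $(c,u,c')$ creates $u(p)$ fresh tokens of each type $p$. The events are partitioned into finite *tasks*, which need not be consecutive, subject to three conditions.

1. Every task has an *owner*, which is an input or a token created before the task starts. No token owns two tasks.
2. A task with an owner of type $p$ is either a *pattern task*, which spells a given instance of a pattern of type $p$, or a *stack task*, which spells a word of $L_p$.
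3. No two stack tasks cross.

The tokens created by a task are the *children* of its owner, so the tokens form a forest. Tokens that own no task are *outputs*. A *segment* is a finite partial execution. An *accepting execution* is an infinite partial execution that starts in $c_0$ with inputs $m_0$, has no outputs, and satisfies the parity condition on every infinite branch of its forest.

**Trees for runs.** Let $G$ be an $\mathcal M$-graph with node sets $\bar X=X_1,\dots,X_m$. The *parts* of $G$ are its blocks and the single nodes outside blocks.

We adapt the execution trees of [14]. The binary tree $T_k(G)$ arises from the tree of moves as follows. For each invocation whose first node has depth at least $k+2$, replace its closing ret move by its nesting edge. Spawn moves and nesting edges lead to right children. All replacements happen inside blocks, so:

(∗) Each part is connected in $T_k(G)$, and its preorder is its order in the thread. The tree edges between different parts are exactly the moves between different parts.

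We label each node with its label in $G$, its membership in the sets $\bar X$, its depth truncated at $k+2$, and the information which of its children lie in its own part.

**Lemma 9.** From $\mathcal M$, $k$ and a graph formula $\varphi_{\rm gr}(\bar X)$ one can compute, in primitive recursive time, an NPTA accepting exactly the labelled trees $T_k(G)$ with $G\models\varphi_{\rm gr}(\bar X)$.

The proof is in Appendix A.

**Theorem 10.** From $\mathcal M$, $k$ and a split sentence $\Phi$ one can compute, in primitive recursive time, a task system that has an accepting execution iff some $k$-nested run satisfies $\Phi$. The same holds for $k$-bounded runs with a flat task system.

*Proof.* Let $\mathcal B$ be the NPTA of Lemma 9, with initial state $q_0$. A *full schedule* lists all nodes, including the final ones, each after its predecessor. Proposition 1 gives a word automaton $\mathcal W$ that reads the labels along a full schedule. It checks that the shared states of the steps match and that $\varphi_{\rm sch}$ holds, where $\prec$ is the order of positions restricted to steps.

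*Control.* The control states are $\mathit{halt}$ and the pairs $(w,i)$ of a state of $\mathcal W$ and a bit. We start in the initial state of $\mathcal W$ with bit $0$. A transition $w\xrightarrow{a}w'$ gives $(w,i)\xrightarrow{a}(w',i')$, where $i'=1$ iff $i=1$ or $w'\in F_\omega$.

There is a type $\mathit{clock}$ of priority $0$. Its words are single actions that create one clock token. They lead from $(w,1)$ to $(w,0)$, from $(w,i)$ to $\mathit{halt}$ if $w\in F_*$, or from $\mathit{halt}$ to $\mathit{halt}$.

*Types and languages.* The other types are the pairs $(q,j)$ of a state and a priority of $\mathcal B$, with $\Omega(q,j)=j$. Such a token stands for a part whose root gets state $q$. The number $j$ is the least priority on the path from the root of the parent part. The inputs are one clock token and one token $(q_0,\mathit{pr}(q_0))$.

The language $L_{(q,j)}$ is generated from $[q,\mathit{pr}(q)]$ by the following grammar. For every priority $h$, every transition $(q,a,q_1\dots q_r)$ of $\mathcal B$ and every $c\xrightarrow{a}c'$, there is a production
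$$[q,h]\to(c,u,c')\,Y_1\dots Y_r .$$
Put $h_i=\min(h,\mathit{pr}(q_i))$. If $a$ says that child $i$ lies in the same part, then $Y_i=[q_i,h_i]$. Otherwise $Y_i$ is empty and child $i$ contributes one token $(q_i,h_i)$ to $u$.

A *free execution* is an accepting execution with stack tasks only, except that condition 3 is dropped. Contexts and long tasks are defined as for blocks.

*Claim.* Some $k$-nested run satisfies $\Phi$ iff there is a free execution whose long tasks do not cross. Some $k$-bounded run satisfies $\Phi$ iff there is a free execution without long tasks.

Take a run satisfying $\Phi$, with witnesses $\bar X$. Call a gap of its schedule *usable* unless its two neighbours lie in the same block. Blocks are finite, so every step is eventually followed by a usable gap. Insert every final node at the first usable gap after its predecessor. (If $v_0$ is final, it is the only node.) This gives a full schedule.

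Choose accepting runs of $\mathcal B$ and $\mathcal W$. If the word is infinite, insert a clock event at every usable gap at which the bit is $1$. This happens infinitely often. If the word is finite, append infinitely many clock events through $\mathit{halt}$. By (∗), the parts and the clock events are the tasks of a free execution. The contexts of blocks have not changed.

Conversely, take a free execution. Choose a derivation for each task other than clock tasks, and glue the derivation trees along the tokens. This gives a labelled tree with a run of $\mathcal B$. Every infinite branch passes through infinitely many tasks, whose types record the least priorities between them. So the run of $\mathcal B$ is accepting, and the tree is $T_k(G)$ for some $G\models\varphi_{\rm gr}(\bar X)$. The tasks other than clock tasks are its parts. By (∗), their events form a full schedule.

There are infinitely many clock events, so $\mathcal W$ accepts this full schedule. Deleting clock events and final nodes gives a run satisfying $\Phi$. The deletion creates no new contexts or crossings. This proves the claim.

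*Patterns.* Fix a type $p$, a number $1\le n\le k+1$ and pairs $(c_j,c_j')$ for $1\le j\le n$. Consider the factorisations $w_1\dots w_n\in L_p$ in which each $w_j$ is a nonempty sequence of actions with matching control states leading from $c_j$ to $c'_j$. Let $u_j$ be the multiset created by $w_j$. Index each letter by the number of its factor and intersect with a regular language. Proposition 2 then shows that the tuples $(u_1,\dots,u_n)$ form a computable semilinear set. Add one pattern for each of its linear components. In the $k$-bounded case, afterwards replace every $L_p$ by $\emptyset$.

In a free execution as in the claim, contract each context of each task that is not long into one event. This gives an accepting execution of the final system. Conversely, expand each event of a pattern task into a corresponding word $w_j$. This gives a free execution in which only the original stack tasks can be long. Neither operation changes the forest of tokens. ∎

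## 7 Finite Witnesses for Task Systems

**Cutting pattern tasks.** We need to cut executions in the middle of pattern tasks. For each pattern $\kappa$ of $\mathcal T$ of length $n\ge2$, add types $(\kappa,2),\dots,(\kappa,n)$ with the largest priority of $\mathcal T$. Write $(\kappa,1)$ for the type of $\kappa$. Add $n$ patterns of length one without periods. The $j$-th has type $(\kappa,j)$, leads from $c_j$ to $c'_j$, and creates $b_j$ and, if $j<n$, one token $(\kappa,j+1)$.

Call the resulting system $\mathcal T^+$. From now on, $P$ is its set of types. In an accepting execution of $\mathcal T^+$, every chain of new tasks is completed and can be merged into an instance of $\kappa$. Merging preserves the parity condition. Hence $\mathcal T$ has an accepting execution if $\mathcal T^+$ has one.

**Lassos.** For a token $x$ and a descendant $y$, let $\Omega(x,y)$ be the least priority on the path from $x$ to $y$, excluding $y$. Put $\Omega(x,x)=\infty$.

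A *loop* is a pair $(\alpha,\beta)$ of segments of $\mathcal T^+$ such that:

- $\alpha$ has inputs $m_0$ and leads from $c_0$ to some state $c$, and $\beta$ leads from $c$ to $c$;
- the outputs of $\alpha$ and the inputs of $\beta$ have the same nonempty multiset of types;
- no input of $\beta$ is an output of $\beta$.

The inputs of $\beta$ are called *roles*. For an output $y$ of $\beta$, let $\mathit{root}(y)$ be the role from which it descends.

Let $f$ be a type-preserving surjection from the outputs of $\beta$ onto the roles. It says which role an output takes in a later repetition of $\beta$. The *role graph* has, for each output $y$, an edge from $\mathit{root}(y)$ to $f(y)$ of weight $\Omega(\mathit{root}(y),y)$.

The triple $(\alpha,\beta,f)$ is a *lasso* if the least weight on every nonempty closed walk of the role graph is even. A lasso is *thin* if some set of at most $2|P|$ roles meets all these walks and contains every role with more than one incoming edge.

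**Lemma 11.** If there is a lasso, then $\mathcal T$ has an accepting execution.

*Proof.* Keep a FIFO queue for each role. Execute $\alpha$ and put one of its outputs, of the right type, into each queue. Then repeat the following forever. Remove the first token of every queue, execute a copy of $\beta$ on these tokens, and append the copy of each output $y$ to the queue of $f(y)$.

Since $f$ is surjective, no queue is empty when a round starts. Every queued token is eventually removed, so there are no outputs. Stack tasks stay within single segments, so they do not cross.

An infinite branch induces an infinite walk in the role graph. The least priority occurring infinitely often on the branch is the least weight among the edges used infinitely often. Some closed walk uses exactly these edges, so this weight is even. We have built an accepting execution of $\mathcal T^+$. ∎

**Theorem 12.** If $\mathcal T$ has an accepting execution, then there is a thin lasso.

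*Proof.* Fix an accepting execution. *Time* $t$ is the gap after the $t$-th event. A task is *open* at $t$ if it has events on both sides of $t$. A time is *quiet* if no stack task is open.

There are infinitely many quiet times. Indeed, the time spans of stack tasks are nested or disjoint. If some stack tasks are open at $t$, the time just after the end of the earliest of them is therefore quiet.

*Step 1: the refined forest.* Consider a pattern task with owner $x$ and pattern $\kappa$ of length $n$. Put $x^1=x$ and add *virtual* tokens $x^2,\dots,x^n$ of types $(\kappa,2),\dots,(\kappa,n)$, with $x^{j+1}$ a child of $x^j$. Divide the tokens created by the $j$-th event into *basic* tokens, accounted for by $b_j$, and *extra* tokens, accounted for by periods. Make the basic tokens children of $x^j$ and the extra tokens children of $x^1$. This *refined forest* still satisfies the parity condition, since virtual tokens have the largest priority.

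We say that $x^j$ *ends* at the $j$-th event of the task and that all its children *begin* there. So an extra token may begin before it is created. The owner of a stack task ends at the first event of that task, and its children begin when they are created. Inputs begin before time $0$.

Let $F(t)$ be the finite set of tokens that begin before $t$ and end after $t$. If $t$ is quiet, a token begins after $t$ iff it has a parent that ends after $t$. So every token $z$ that ends after $t$ has a unique ancestor $x\in F(t)$, possibly $z$ itself. We call $(x,\Omega(x,z))$ the *$t$-origin* of $z$. The execution is infinite, so $F(t)\neq\emptyset$.

*Step 2: signatures.* For an odd priority $i$, there is no infinite sequence $x_0,x_1,\dots$ in the refined forest with $\Omega(x_l,x_{l+1})=i$ for all $l$. We can thus define ordinals
$$\sigma_i(x)=\sup\{\sigma_i(y)+1\mid\Omega(x,y)=i\}.$$
If $i\le\Omega(x,y)$, then $\Omega(y,z)=i$ implies $\Omega(x,z)=i$, and so $\sigma_i(x)\ge\sigma_i(y)$.

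Let $\sigma(x)$ be the tuple of the $\sigma_i(x)$ in increasing order of $i$. Let $\sigma(x)|_i$ be its prefix up to index $i$. Tuples are well-ordered lexicographically. For odd $i\le\Omega(x,y)$ we obtain
$$\sigma(x)|_i\ge\sigma(y)|_i,\quad\text{strictly if } i=\Omega(x,y).\tag{1}$$

*Step 3: sponsors.* Let $s$ be quiet. Call two pattern tasks that start after $s$ equivalent if they have the same pattern and their owners have the same $s$-origin. There are finitely many classes. The *$s$-sponsor* of such a task is the member of its class that starts first.

Choose a time $s'>s$ before which all tokens of $F(s)$ have ended and all $s$-sponsors have finished. Call a quiet time $t>s'$ *far from $s$* if all tasks that start before $s'$ finish before $t$. Every sufficiently late quiet time is far from $s$. A task that is open at such a time starts after $s'$, and hence after its $s$-sponsor has finished.

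*Step 4: two cuts.* Choose quiet times $0=t_0<t_1<\dots$, each far from all earlier ones. Apply Proposition 3 to $t_1,t_2,\dots$, recording for each type the list of signatures in $F(t_l)$ and its minimum. We find $s<t$ among these times such that the control states at $s$ and $t$ agree, the same types occur in $F(s)$ and $F(t)$, and:

- there is a type-preserving injection $e:F(s)\to F(t)$ with $\sigma(x)\le\sigma(e(x))$;
- for each occurring type, its least signature in $F(s)$ is at most its least signature in $F(t)$.

Let $Z_0\subseteq F(s)$ contain one token of least signature of each occurring type. Define $f:F(t)\to F(s)$ by $f(e(x))=x$, and map every other token to the member of $Z_0$ of its type. Then $f$ is a type-preserving surjection with
$$\sigma(f(y))\le\sigma(y).\tag{2}$$

*Step 5: the loop.* We modify the execution. Every task open at $s$ hands its periods and extra tokens to its $0$-sponsor. Every task open at $t$ hands them to its $s$-sponsor. More precisely, the extra tokens of its $j$-th event are now created by the $j$-th event of the sponsor. The sponsor remains an instance of its pattern. The tokens are created earlier than before, so they still precede the tasks they own.

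No task is open at both times, and the sponsors used are open at neither. The open tasks now have no periods. Replace each of them by the corresponding chain of one-event tasks of $\mathcal T^+$, which makes its virtual tokens real.

In the resulting partial execution, no task is open at $s$ or $t$. The $0$-sponsors lie before $s$, and the $s$-sponsors lie between $s$ and $t$. Hence a token exists at $s$ iff it begins before $s$, and likewise for $t$. The remaining virtual tokens belong to neither $F(s)$ nor $F(t)$.

The events before $s$ therefore form a segment $\alpha$ with outputs $F(s)$. The events between $s$ and $t$ form a segment $\beta$ with inputs $F(s)$ and outputs $F(t)$. These two sets are disjoint, so $(\alpha,\beta)$ is a loop.

We check that $s$-origins are the same in the forest of $\beta$ as in the refined forest. For inputs this is clear. Let $z$ have parent $x$ in $\beta$, and let $x$ have origin $(r,i)$ in the refined forest. The parent of $z$ in the refined forest is one of the following:

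- $x$ itself;
- a virtual token of the task of $x$;
- the owner of a task sponsored by the task of $x$, which has the same type and origin as $x$.

In each case, $z$ has origin $(r,\min(i,\Omega(x)))$ in the refined forest. Origins in $\beta$ obey the same recurrence, so the two agree by induction.

Suppose that a closed walk of the role graph has odd least weight $i$. By (1) and (2), $\sigma(\cdot)|_i$ never increases along the walk and decreases at least once. This is impossible, so $(\alpha,\beta,f)$ is a lasso.

*Step 6: thinning.* Every role outside $Z_0$ has exactly one incoming edge. Call a simple cycle *isolated* if it avoids $Z_0$. No edge enters an isolated cycle from outside. So isolated cycles are pairwise disjoint, and a closed walk that meets one stays in it.

Suppose that two isolated cycles contain roles of the same type. Exchange the values of $f$ on the two edges entering these roles. This merges the cycles into one isolated cycle, whose least weight is the minimum of two even numbers. In-degrees and all other closed walks are unchanged, so we still have a lasso.

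Repeat this until at most $|P|$ isolated cycles remain. Then $Z_0$, together with one role from each of them, witnesses that the lasso is thin. ∎

**Certificates.** The role graph can be arbitrarily large. We now replace it by a graph of bounded size. A *special tag* is a pair $(p,z)$ with $p\in P$ and $1\le z\le2|P|$. An *ordinary tag* is a triple $(p,z,i)$ with an additional priority $i$.

Take a loop, and give each input and output of $\beta$ a tag whose first component is its type. The *tag graph* $H$ has the used tags as vertices. For each output $y$, it has an edge of weight $\Omega(\mathit{root}(y),y)$ from the tag of $\mathit{root}(y)$ to the tag of $y$. The tagged loop is a *certificate* if:

- (C1) Each ordinary tag is carried by equally many inputs and outputs. Each used special tag is carried by exactly one input and at least one output.
- (C2) Every vertex of $H$ is reachable from a special tag.
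- (C3) Every nonempty closed walk of $H$ through a special tag has even least weight.

**Lemma 13.** Every thin lasso yields a certificate, and every certificate yields a lasso.

*Proof.* Take a thin lasso and number the roles of its witnessing set $Z$. Role number $z$, of type $p$, gets the tag $(p,z)$. From any other role $x$, follow the unique incoming edges backwards. Since $Z$ meets every cycle, this reaches a first role in $Z$, say number $z$. Give $x$ the tag $(p,z,i)$, where $p$ is its type and $i$ is the least weight on this path. Give each output $y$ the tag of $f(y)$. Then $H$ is the image of the role graph, and (C1) and (C2) hold.

For (C3), consider an edge of $H$ of weight $w$ into an ordinary tag $(p,z,i)$. Either it comes from the special tag numbered $z$ and $i=w$, or it comes from a tag $(p',z,i')$ and $i=\min(i',w)$.

Now take a walk in $H$ from the special tag numbered $z$ to the one numbered $z'$ whose inner vertices are ordinary. Its last edge is the image of an edge from some role $x$ to role $z'$. If the walk has length one, $x$ is role $z$. Otherwise, by the previous observation, $x$ has a tag $(p,z,i)$ where $i$ is the least weight of the earlier edges. In both cases the role graph has a walk from $z$ to $z'$ with the same least weight. Cutting a closed walk of $H$ at its special tags now gives (C3).

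Conversely, take a certificate. Build a Petri net whose places are the ordinary tags. Each role $x$ with an ordinary tag is a transition. It consumes the tag of $x$ and produces the ordinary tags of the outputs descending from $x$, with multiplicities. The initial marking consists of the ordinary tags of the outputs descending from roles with special tags.

Let $X$ contain each transition once. By (C1), the initial marking plus the effect of $X$ is zero. The path condition of Proposition 5 follows from (C2), by taking the suffix of a path after its last special tag. So $X$ can be fired in some order.

This firing sequence matches the ordinary roles bijectively with the ordinary outputs. Each role $x$ consumes an output $y$ with the same tag, whose root is special or was fired before $x$. Put $f(y)=x$. Map each output with a special tag to the role with that tag. By (C1), $f$ is a type-preserving surjection.

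Edges between ordinary roles follow the firing order. So every nonempty closed walk of the role graph visits a special role. Its image in $H$ has the same weights, and (C3) applies. ∎

## 8 Model Checking

**A net for segments.** It remains to search for certificates. This is a question about finite executions.

**Lemma 14.** For every task system one can construct a PVASS with states $\mathit{in}_c,\mathit{out}_c$ for $c\in C$, one counter per type, and auxiliary counters, such that the following are equivalent.

- Some segment leads from $c$ to $c'$ with input multiset $m$ and output multiset $m'$.
- The PVASS leads from $(\mathit{in}_c,m)$ to $(\mathit{out}_{c'},m')$, with zero auxiliary counters and empty stack at both ends.

For a flat system, the PVASS is a VASS.

*Proof.* The finite control stores the control state of the task system and a set $J$ of pairs $(\kappa,j)$, initially empty. The auxiliary counter $[\kappa,j]$ counts tasks of pattern $\kappa$ that wait for their $j$-th event. The auxiliary counter $\langle\kappa,j,p\rangle$ holds extra tokens of type $p$ that have not been released. There are four kinds of transitions.

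1. *The $j$-th event of $\kappa$.* Move from $c_j$ to $c_j'$. Decrement the type of $\kappa$ if $j=1$, and $[\kappa,j]$ otherwise. Then add $b_j$, increment $[\kappa,j+1]$ unless $j$ is the length of $\kappa$, and put $(\kappa,j)$ into $J$.
2. *A period $(\pi_1,\dots,\pi_n)$ of $\kappa$.* Add $\pi_j(p)$ to $\langle\kappa,j,p\rangle$ for all $j$ and $p$.
3. *Release.* If $(\kappa,j)\in J$, move one unit from $\langle\kappa,j,p\rangle$ to $p$.
4. *Stack tasks.* Decrement some type $p$, save the state of the currently running pushdown automaton, if any, on the stack, and start a pushdown automaton for $L_p$ above it. The topmost automaton may move at any time, and reading an action means executing it. When it accepts with its part of the stack empty, the automaton below is resumed.

A segment is simulated by adding all its periods at the start and releasing each extra token just after the event that creates it. Stack tasks do not cross, so each of their events belongs to the most recently started unfinished one.

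Conversely, take a run of the PVASS as in the statement. Let the $l$-th task of pattern $\kappa$ consist of the $l$-th occurrences of its events $1,\dots,n$. The counters $[\kappa,j]$ ensure that these occurrences exist and are correctly ordered.

Give all periods of $\kappa$ to the first of these tasks. Its $j$-th event precedes every release from $\langle\kappa,j,p\rangle$, so no token is created later than the PVASS makes it available. If $\kappa$ has no task, nothing was released, and all periods added for it were zero.

The counters of the types never become negative, so we can assign distinct owners to the tasks in the order of the decrements. The stack discipline prevents crossings. The auxiliary counters end at zero, so the output multiset is $m'$. ∎

**Theorem 15.** The existence of an accepting execution of a task system reduces, in primitive recursive time, to PVASS reachability. For flat systems it reduces to VASS reachability.

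*Proof.* By Lemma 11, Theorem 12 and Lemma 13, an accepting execution exists iff a certificate exists.

Refine $\mathcal T^+$ to a system $\mathcal T^*$ with types $(p,\tau,i)$, where $\tau$ is a tag and $i$ is a priority or $\infty$. The type $(p,\tau,i)$ has the patterns and the language of $p$, with each created type $p'$ replaced by $(p',\tau,\min(i,\Omega(p)))$. Segments of $\mathcal T^+$ with tagged inputs correspond to segments of $\mathcal T^*$ whose inputs have types $(p,\tau,\infty)$, with $p$ the first component of $\tau$. The type of an output $y$ then records the tag of $\mathit{root}(y)$ and the weight $\Omega(\mathit{root}(y),y)$.

Consider segments $\alpha$ of $\mathcal T^+$ and $\beta$ of $\mathcal T^*$ with the control states of a loop, where $\alpha$ has inputs $m_0$. Let $m$ be the output multiset of $\alpha$, and let $m_{\rm in},m_{\rm out}$ be the input and output multisets of $\beta$. Whether the outputs can be tagged to give a certificate is a Presburger condition on $(m,m_{\rm in},m_{\rm out})$:

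- The multiset $m_{\rm in}$ has the form above and projects to $m\ne0$, and $m_{\rm out}$ contains no type with $i=\infty$.
- There are numbers saying how many outputs of each type receive each matching tag, such that (C1)–(C3) hold.

Here (C1) is a Boolean combination of linear constraints, and (C2) and (C3) depend only on which numbers are nonzero. By Proposition 2, these triples form a computable semilinear set.

The final PVASS guesses $c$ and generates such a triple in its counters. It runs the net of Lemma 14 for $\mathcal T^+$ from $(\mathit{in}_{c_0},m_0)$ to $\mathit{out}_c$. On separate counters, it then runs the net for $\mathcal T^*$ from $(\mathit{in}_c,m_{\rm in})$ to $\mathit{out}_c$. A bottom marker ensures that the stack is empty between the two. Finally, it compares the results with $m$ and $m_{\rm out}$ by simultaneous decrements. It can end with zero counters and empty stack iff a certificate exists. For flat systems no stack is needed. ∎

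**Complexity of model checking.** We can now prove the main result.

**Theorem 16.** Consider the model checking problem for separated formulae, and the problem whether some run satisfies a given split sentence.

1. Over $k$-bounded runs, both problems are Ackermann-complete.
2. Over $k$-nested runs, both problems are decidable. Up to complementation, they are equivalent to PVASS reachability under primitive recursive reductions.

The lower bounds hold for $k=0$, a fixed NTL formula, and each fairness assumption.

*Proof.* The upper bounds follow from Lemma 8, Theorem 10, Theorem 15 and Proposition 4.

For the lower bounds we encode counters by threads, as in [9]. The main thread simulates the control and the stack of a given PVASS, using $\gamma_0$ as a bottom marker. All its rules require the initial shared state $\mathit{idle}$. To increment counter $i$, it spawns a thread of kind $i$. To decrement counter $i$, it sets the shared state to $i$. A thread of kind $i$ has a single rule, which changes the shared state from $i$ to $\mathit{idle}$ and enters a location $\mathit{done}$. The main thread can enter $\mathit{done}$ from the target state with $\gamma_0$ on top. There are no rules for $\mathit{done}$.

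The target is reachable iff some run satisfies $\mathcal G^r\mathcal F^g\mathit{done}$, and every such run is fair. Only the main thread makes calls, so all runs are $0$-nested. For a VASS there are no calls, so all runs are $0$-bounded. The fixed formula is $\lnot\mathcal G^r\mathcal F^g\mathit{done}$. ∎

By item 2 after Definition 6, the restriction on runs disappears for a large class of programs.

**Corollary 17.** Suppose that in every run of $\mathcal M$ all threads but one have at most $k$ unreturned calls at any time, for a given $k$. Then model checking separated formulae over *all* runs of $\mathcal M$, or over all fair runs, is decidable.

The proof also gives a statement about automata alone.

**Corollary 18.** Given an NPTA and a Büchi automaton, it is decidable whether some accepted tree can be enumerated, parents before children, so that its labels spell an accepted $\omega$-word. If so, there is such an enumeration of a regular tree that spells an ultimately periodic word.

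*Proof.* Apply the construction of Theorem 10 to the two automata, with single nodes as parts and $F_*=\emptyset$, and use Theorem 15. If the answer is positive, take the execution built in Lemma 11, and use the same automaton transitions in all copies of $\beta$. Its word is ultimately periodic. The subtree below a queued token depends only on its role, so the tree has finitely many distinct subtrees. ∎

**Limits.** If long blocks may cross, two recursive threads already make reachability undecidable [24]. The restriction to separated formulae cannot be dropped either.

**Theorem 19.** There is a fixed formula, not separated, for which model checking is undecidable over the $0$-bounded runs of shared-memory DPNs without calls.

*Proof.* Take a finite automaton with a FIFO queue in which every transition enqueues or dequeues a letter. It is undecidable whether it reaches its halting state with an empty queue. We assume that the halting state is not initial and has no outgoing transitions.

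Keep the state of the automaton in the shared memory. The main thread may spawn threads as long as the halting state has not been reached. A spawned thread takes at most two steps. The first simulates an enqueuing transition and remembers the letter. The second simulates a transition that dequeues this letter. Let $\mathit{halt}$ mark the steps entering the halting state, and put
$$\mathit{inv}:=\nu X.\bigl(\mathit{enq}\land\bigcirc^{\mathit{nx}}\mathcal F^{\mathit{nx}}(\mathit{enq}\land\bigcirc^g\bigcirc^{\mathit{nx}}\mathcal F^{\mathit{nx}}(\mathit{deq}\land\bigcirc^\uparrow X))\bigr),$$
$$\chi:=\mathcal F^r\mathit{halt}\land\mathcal G^r\bigl(\mathit{enq}\to(\bigcirc^g\mathit{deq}\land\lnot\mathit{inv})\bigr).$$

Consider a halting run in which every enqueuing step has its dequeuing step. Such a run is finite. If enqueuing steps $x\prec x'$ are dequeued in the opposite order, then $\{x\}$ is a post-fixpoint, so $x$ satisfies $\mathit{inv}$. If the order is always preserved, every unfolding of $\mathit{inv}$ leads to a strictly later enqueuing step, so $\mathit{inv}$ holds nowhere.

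Hence some run satisfies $\chi$ iff the automaton halts with an empty queue. The required formula is $\lnot\chi$. ∎

## 9 Conclusion

For recursive programs with dynamic thread creation and shared memory, NTL and MSO model checking over bounded and nested runs is exactly as hard as reachability in VASS and PVASS, respectively, up to primitive recursive reductions. The reason is that a parity condition on all lines of descent always has a lasso witness that can be verified by counting. Only decidability for nested runs depends on [11].

Theorem 19 uses both future and past modalities. We leave open whether fixpoints that mix only the future modalities of graph and schedule are decidable. It would also be useful to identify fragments of elementary complexity.

## References

1. Atig, M.F., Bouajjani, A., Qadeer, S.: Context-bounded analysis for concurrent programs with dynamic creation of threads. LMCS 7(4) (2011)
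2. Baumann, P., Majumdar, R., Thinniyam, R.S., Zetzsche, G.: Context-bounded verification of liveness properties for multithreaded shared-memory programs. POPL (2021), arXiv:2011.04581
3. Bojańczyk, M., David, C., Muscholl, A., Schwentick, T., Segoufin, L.: Two-variable logic on data words. ACM TOCL 12(4) (2011)
4. Bouajjani, A., Müller-Olm, M., Touili, T.: Regular symbolic analysis of dynamic networks of pushdown systems. CONCUR (2005)
5. Colcombet, T., Manuel, A.: μ-calculus on data words. arXiv:1404.4827 (2014)
6. Czerwiński, W., Orlikowski, Ł.: Reachability in vector addition systems is Ackermann-complete. FOCS (2021)
7. Esparza, J.: Petri nets, commutative context-free grammars, and basic parallel processes. Fundam. Inform. 31(1) (1997)
8. Finkbeiner, B., Gieseking, M., Hecking-Harbusch, J., Olderog, E.-R.: Model checking branching properties on Petri nets with transits. ATVA (2020)
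9. Ganty, P., Majumdar, R.: Algorithmic verification of asynchronous programs. ACM TOPLAS 34(1) (2012)
10. Ginsburg, S., Spanier, E.H.: Semigroups, Presburger formulas, and languages. Pacific J. Math. 16(2) (1966)
11. Guttenberg, R., Keskin, E., Meyer, R.: PVASS reachability is decidable. LICS, LIPIcs 380, 53:1–53:25 (2026), arXiv:2504.05015
12. Higman, G.: Ordering by divisibility in abstract algebras. Proc. London Math. Soc. (3) 2 (1952)
13. Jančar, P.: Decidability of a temporal logic problem for Petri nets. Theor. Comput. Sci. 74(1) (1990)
14. Lakenbrink, R., Müller-Olm, M., Ohrem, C., Gutsfeld, J.: A navigation logic for recursive programs with dynamic thread creation. VMCAI (2024)
15. Lammich, P., Müller-Olm, M., Wenner, A.: Predecessor sets of dynamic pushdown networks with tree-regular constraints. CAV (2009)
16. La Torre, S., Napoli, M.: Reachability of multistack pushdown systems with scope-bounded matching relations. CONCUR (2011)
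17. La Torre, S., Napoli, M.: A temporal logic for multi-threaded programs. IFIP TCS (2012)
18. Leroux, J.: The reachability problem for Petri nets is not primitive recursive. FOCS (2021)
19. Leroux, J., Schmitz, S.: Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS (2019)
20. Madhusudan, P., Parlato, G.: The tree width of auxiliary storage. POPL (2011)
21. Mascle, C., Muscholl, A., Walukiewicz, I.: Model-checking parametric lock-sharing systems against regular constraints. CONCUR (2023)
22. Parikh, R.: On context-free languages. J. ACM 13(4) (1966)
23. Qadeer, S., Rehof, J.: Context-bounded model checking of concurrent software. TACAS (2005)
24. Ramalingam, G.: Context-sensitive synchronization-sensitive analysis is undecidable. ACM TOPLAS 22(2) (2000)
25. Streett, R.S., Emerson, E.A.: An automata theoretic decision procedure for the propositional mu-calculus. Inf. Comput. 81(3) (1989)
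26. Thomas, W.: Languages, automata, and logic. In: Handbook of Formal Languages, vol. 3. Springer (1997)

## A Proofs from Section 6

*Proof of Lemma 9.* We use three definability facts.

(a) An MSO sentence $\theta$ defines the $\mathcal M$-graphs among all structures with labels, moves and a relation $\curvearrowright$. Being a tree and the local conditions on labels are MSO properties. The relation $\curvearrowright$ is the matching of calls and returns, and no return is unmatched, iff the following hold:

- It is one-to-one and links sources of call moves to targets of later ret moves in the same thread.
- Every target of a ret move is in its range.
- If $x\curvearrowright y$, every calling step strictly between $x$ and $y$ is linked to a node strictly before $y$.

(b) The edges and labels of $T_k(G)$ are MSO definable in $G$ and $\bar X$. Membership in an invocation is definable, and depths need only be counted up to $k+2$.

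(c) The graph $G$ and the sets $\bar X$ are MSO definable in the labelled tree $T_k(G)$. The kind of each tree edge is determined by its direction and the label of its source. Two kinds of edges of $G$ are missing from the tree.

First, let $x$ be a calling step of depth at least $k+2$. The missing ret move into its right child starts at the leaf reached from its left child by following int moves and nesting edges of the tree. This defines all moves, and hence the order within threads.

Second, let $x$ be a calling step of depth $j$ with $1\le j\le k+1$. Its nesting edge leads to the successor of the first later returning step of depth $j$ in its thread. Calling steps of depth $0$ have no nesting edge.

For an arbitrary labelled binary tree $T$, let $A(T)$ be the structure that the formulae of (c) define on its nodes. Then $T$ belongs to the required language iff $A(T)\models\theta\land\varphi_{\rm gr}$ and the formulae of (b), evaluated in $A(T)$, give back the edges and labels of $T$. This is an MSO property of $T$, and Proposition 1 yields the automaton. ∎
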